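# One Model Suffices: Optimal Conditional Filtering for Variable Importance and Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variable importance is usually measured by fitting one model and interrogating it about every feature. This presumes that the model ignores irrelevant features, that it is good for all features at once, and that little is lost relative to tests designed for each feature. We prove that all three properties can be enforced, with no smoothness, sparsity or consistency assumption.

(1) When the covariate law is known, $N$ observations suffice to merge any dictionary of models into one model that matches, for each importance index separately, the best member of the dictionary for that index. The remainder is of order $\log K/N$ for $K$ requirements, and the merged model's own total Sobol' and Shapley indices give simultaneous lower confidence bounds.

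(2) Any predictor with excess risk $r$ can be filtered, at almost no cost in accuracy, so that every null feature has importance of order $\log p/N+\chi^2r$, where $\chi$ is the error of the conditional samplers. We prove a matching lower bound.

(3) In binary classification with known covariate law and class probabilities bounded below, the holdout conditional feature importance of a single model is as powerful as any Bonferroni family of conditional independence tests, up to a constant factor in sample size.

## 1. Introduction

A fitted model is useful for scientific discovery to the extent that its dependence on the features reflects that of the response. Reyero Lobo, Neuvial and Thirion (2025a) formalize this at the population level through a *minimal axiom*: an index should vanish exactly when the feature is conditionally independent of the response. Many indices have this property because the Bayes predictor ignores such features. To pass to a trained model, they rely on *implicit conditional filtering*, the hypothesis that training also removes the dependence on null features. They state it as an assumption, called asymptotic relevance, and support it by experiments. They also point out that the data splitting required by model-based measures may cost power.

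Accuracy alone says little about filtering. A model with excess risk $r$ may spend all of its error on one null feature, and for flexible learners $r$ decreases slowly, if at all. Moreover, different learners capture different features well. This raises three questions. Can an arbitrary model be made to filter much faster than it converges? Can one model be the right one for every feature? Is explaining one model intrinsically weaker than running $p$ specialized tests?

We answer them with one construction. Each requirement on the model defines an edit, such as averaging out a feature. We take a model that is left unchanged by a weighted combination of the edits, and we learn the weights from fresh observations. In the simplest case, the result is the original predictor averaged along a Gibbs chain.

Our contributions are:

- a **simultaneous oracle inequality**, with leading constant one, for any finite family of quadratic importance indices (Theorem 3.2);
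- the **minimax rate of conditional filtering**, attained by a polynomial-time wrapper around any black box (Theorems 4.1 and 4.3);
- a **completeness theorem**, showing that one model can carry the evidence of $p$ arbitrary tests (Theorem 5.1);
- a **cross-entropy version**, which reconciles incompatible conditional models coordinate by coordinate (Theorem 6.1).

### Setting and Notation

We observe i.i.d. copies of $(X,Y)\sim P$, with $X\in\mathbb R^p$ of law $P_X$ and $m(X)=\mathbb E[Y\mid X]$. Except in Section 6, we assume that
$$0\le m\le1,\qquad \operatorname{Var}(Y\mid X)\le\sigma^2,$$
for a known $\sigma$. The dependence among the features is arbitrary. A *model* is a measurable function with values in $[0,1]$. Models and samplers given as inputs are fixed, for instance because they were trained on separate data.

Norms and inner products are those of $L^2(P_X)$. For $S\subset[p]$, let $C_Sf=\mathbb E[f(X)\mid X^S]$. We write
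$$E_j=C_{-j},\qquad \Pi_j=I-E_j,\qquad \psi_j(f)=\|\Pi_jf\|^2.$$
Thus $\psi_j(m)$ is the total Sobol' index of feature $j$, and $\psi_j(f)$ is the index of that feature in the model $f$. Feature $j$ is *null* if $\psi_j(m)=0$. Conditional independence of $X^j$ and $Y$ given $X^{-j}$ implies this, and is equivalent to it for binary $Y$. For $\delta\in(0,1)$, put
$$\varepsilon_K=\frac{32(1+\sigma^2)\log(2K/\delta)}{N}.$$
The letters $c,C$ denote positive universal constants.

Section 2 reviews earlier work. Section 3 gives the construction, and Sections 4 to 6 apply the idea to filtering, selection and cross-entropy. All proofs are in the appendices.

## 2. Related work

### 2.1 Guarantees for fitted importances

Reyero Lobo, Neuvial and Thirion (2025b) introduced asymptotic relevance, listed model classes in which it holds, and proved a double robustness property of conditional feature importance (CFI), with explicit rates in the Gaussian linear model. Paillard et al. (2026) showed that the excess risk drives the error of refitting and Shapley estimates, and recommended averaging models. These works analyze a given learner or ensemble. We modify the model so that its null importances no longer depend on its excess risk when the samplers are exact.

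In the model-X framework of Candès et al. (2018), the holdout randomization test (Tansey et al., 2022) and floodgate (Zhang and Janson, 2020) are valid for any working model, but their power depends on that model. Liu et al. (2022) fit a separate model for each feature and avoid splitting. Split tests of a single hypothesis are known to be rate-optimal for particular classes (Gerber, Han and Polyanskiy, 2023; Lundborg et al., 2024). Theorem 5.1 concerns one model for $p$ hypotheses and involves no function class.

### 2.2 Competing under several criteria

For a single norm, aggregation with remainder $\log K/N$ is classical (see Lecué and Rigollet, 2014). Chernov and Vovk (2009) let each expert use its own proper loss. Multicalibration (Hébert-Johnson et al., 2018) and multi-group learning (Tosh and Hsu, 2022) give guarantees on many subpopulations. These criteria evaluate a prediction at the observed input. Importance indices instead compare the values of a model at different inputs, through operators that need not commute.

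Our online-learning tools are not new. The fixed point follows the swap-regret reductions of Blum and Mansour (2007) and Gordon, Greenwald and Marks (2008), and the treatment of heavy tails follows Catoni (2012). The closest statement we know is due to Takabatake and Akaho (2021). They showed that the stationary law of a Gibbs chain built from incompatible conditionals improves a *weighted average* of the conditional Kullback–Leibler errors. We control every term separately.

## 3. One model for all indices

### 3.1 Importance operators

**Definition 3.1 (Importance operator).** An importance operator is a self-adjoint operator $A$ on $L^2(P_X)$ such that $0\preceq A\preceq I$ and $\|Ah\|_\infty\le2\|h\|_\infty$ for bounded $h$. Its index is $\psi_A(f)=\langle f,Af\rangle$.

For $S\subset S'$, the difference $C_{S'}-C_S$ is an orthogonal projection satisfying the sup-norm bound. Convex combinations of importance operators are importance operators. This gives the following examples for the quadratic loss.

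| Operator $A$ | Index $\psi_A(m)$ |
|---|---|
| $\Pi_j$ | Total Sobol' index |
| $I-C_{-G}$ | Total index of a group $G$ |
| $C_{\{j\}}-C_\emptyset$ | Leave One Covariate In |
| $\frac1p\sum_{S\not\ni j}\binom{p-1}{\lvert S\rvert}^{-1}(C_{S\cup\{j\}}-C_S)$ | Conditional SAGE (Covert, Lundberg and Lee, 2020) |

The operators $C_S$ and $I$ also qualify, and $\psi_I(f-m)$ is the excess risk of $f$. In general, $\psi_A(f-m)$ is the part of the error that matters for the index, since $|\psi_A(f)^{1/2}-\psi_A(m)^{1/2}|\le\psi_A(f-m)^{1/2}$.

### 3.2 Proposed construction

In this section $P_X$ is known. A *task* is a pair $(A_k,g_k)$ consisting of an importance operator and a model. We are given $K$ tasks, at least one of which has operator $I$. Put $v=1+\sigma^2$, $\eta=1/(8v)$ and $\Omega_{k,1}=1$. For $t=1,\dots,N$, do the following.

1. Set $w_{k,t}=\Omega_{k,t}/\sum_l\Omega_{l,t}$. Let $f_t$ solve
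$$f=\operatorname{clip}_{[0,1]}\Big(f-\sum_kw_{k,t}A_k(f-g_k)\Big),\tag{1}$$
and put $u_{k,t}=A_k(f_t-g_k)$.
2. Observe $(X_t,Y_t)$ and set
$$\Omega_{k,t+1}=\Omega_{k,t}\exp\Big(\operatorname{asinh}\big(\eta\,u_{k,t}(X_t)(f_t(X_t)-Y_t)\big)-\eta^2v\,u_{k,t}(X_t)^2\Big).\tag{2}$$

The output is $\hat f=N^{-1}\sum_{t=1}^Nf_t$.

When $A_k$ is a projection, subtracting $u_{k,t}$ replaces the component of $f_t$ seen by $A_k$ with that of $g_k$. A task gains weight when this edit would have improved the prediction.

### 3.3 Statistical guarantees

Let $\mathcal A$ be a finite family of importance operators containing $I$, and let $\mathcal D$ be a finite nonempty dictionary of models. For each $A\in\mathcal A$, use the tasks $(A,g)$ for $g\in\mathcal D$ and $(2^{-l}A,0)$ for integers $0\le l\le\log_2N$. Their number is $K=|\mathcal A|(|\mathcal D|+\lfloor\log_2N\rfloor+1)$.

**Theorem 3.2 (One model for all indices).** With probability at least $1-\delta$, the following hold for all $A\in\mathcal A$:

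1. $\psi_A(\hat f-m)\le\min_{g\in\mathcal D}\psi_A(g-m)+\varepsilon_K$;
2. if $\psi_A(m)=0$, then $\psi_A(\hat f)\le\varepsilon_K$;
3. $\psi_A(\hat f)^{1/2}\le\psi_A(m)^{1/2}+\frac54\varepsilon_K^{1/2}$.

The tasks with $l\ge1$ are needed only for part 3.

**The model respects the null side of the minimal axiom.** Suppose that $\mathcal A$ contains every $\Pi_j$. Then $\{j:\psi_j(\hat f)>\varepsilon_K\}$ controls the familywise error rate at level $\delta$, however poor the dictionary is. By part 3, the numbers $(\psi_A(\hat f)^{1/2}-\frac54\varepsilon_K^{1/2})_+^2$ are simultaneous lower confidence bounds. Computing them requires no further labels.

**Marginalizing one model is as accurate as refitting.** If $C_S\in\mathcal A$ and $g\in\mathcal D$ is a model refitted on $X^S$, then part 1 reads $\|C_S\hat f-C_Sm\|^2\le\|g-C_Sm\|^2+\varepsilon_K$.

**Ordinary ensembling cannot do this.** Let $X^1,X^2$ be i.i.d., and let $a,b$ be centered, orthogonal, $\pm1$-valued functions of one coordinate. Take
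$$m=\tfrac12+\tfrac16\big(a(x^1)+a(x^2)\big),\qquad g_1=m+\tfrac16b(x^2),\qquad g_2=m+\tfrac16b(x^1).$$
Then $\psi_1(g_1-m)=\psi_2(g_2-m)=0$. However, every $f=\theta_0+\theta_1g_1+\theta_2g_2$ satisfies
$$\psi_1(f-m)+\psi_2(f-m)=\tfrac1{36}\big(2(\theta_1+\theta_2-1)^2+\theta_1^2+\theta_2^2\big)\ge\tfrac1{90}.$$

## 4. Conditional filtering with estimated samplers

### 4.1 The Gibbs filter

We now drop the assumption that $P_X$ is known. We are given a model $f_0$ and samplers $\hat P_j(\cdot\mid x^{-j})$, which need not come from a common joint law. Let $\hat E_j$ average the $j$-th coordinate under $\hat P_j$, and put
$$\chi_j^2=\operatorname*{ess\,sup}_{x^{-j}}\ \chi^2\big(\hat P_j(\cdot\mid x^{-j})\,\big\|\,P_{X^j\mid X^{-j}=x^{-j}}\big).$$

The *Gibbs filter* runs the update (2) with $K=p+1$ and
$$f_t=w_{0,t}\sum_{s\ge0}\Big(\sum_{j=1}^pw_{j,t}\hat E_j\Big)^sf_0,\qquad u_{0,t}=f_t-f_0,\qquad u_{j,t}=f_t-\hat E_jf_t.\tag{3}$$
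In words, start a chain at $x$. At each step, stop with probability $w_{0,t}$, or resample feature $j$ with probability $w_{j,t}$. Then $f_t(x)$ is the expected value of $f_0$ at the final point. The output is again the average of $f_1,\dots,f_N$.

**Theorem 4.1 (Doubly robust filtering).** Let $r=\|f_0-m\|^2$. For arbitrary samplers, with probability at least $1-\delta$,
$$\|\hat f-m\|^2\le r+\varepsilon_{p+1},$$
and every null feature $j$ with $\chi_j\le1/2$ satisfies
$$\psi_j(\hat f)\le4\varepsilon_{p+1}+8\chi_j^2r.$$
A Monte Carlo version satisfies the same bounds with $\varepsilon_{p+1}$ replaced by $\varepsilon_{p+1}+3/N$. Its training uses $O(pN^3)$ expected calls to $f_0$ and the samplers.

The guarantee transfers to other perturbations, including the marginal permutation whenever its law is absolutely continuous with respect to $P_X$.

**Proposition 4.2 (Asymptotic relevance).** Let $\check X$ satisfy $\check X^{-j}=X^{-j}$ and have density $\rho$ with respect to $P_X$. For every model $f$ and every $s>0$,
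$$\mathbb E|f(\check X)-f(X)|\le\min\Big\{(1+\|\rho\|)\,\psi_j(f)^{1/2},\ (1+s)\,\psi_j(f)^{1/2}+\mathbb E\big[\rho(X)1_{\{\rho(X)>s\}}\big]\Big\}.$$

Take exact samplers and $\delta=1/N$. For a fixed distribution, the filtered version of *any* learner is then asymptotically relevant for every such perturbation. The rate is $\sqrt{\log(pN)/N}$ when $\|\rho\|<\infty$. The learner need not be consistent.

### 4.2 Optimality

Consider all problems with binary response, $\|f_0-m\|^2\le r$ and $\max_j\chi_j\le\chi$. A procedure receives $f_0$, the samplers and $N$ observations. It *filters at level $\varepsilon$* if, in every such problem, with probability at least $3/4$,
$$\|\hat f-m\|^2\le\|f_0-m\|^2+\varepsilon\qquad\text{and}\qquad\psi_j(\hat f)\le\varepsilon\ \text{ for all null }j.$$
Let $\varepsilon^*$ be the infimum of the achievable levels.

**Theorem 4.3 (Minimax rate of filtering).** For $p\ge34$, $N\ge1$, $0<r\le1/4$ and $0\le\chi\le1/2$,
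$$c\min\Big\{r,\ \frac{\log p}N+\chi^2r\Big\}\le\varepsilon^*\le C\min\Big\{r,\ \frac{\log p}N+\chi^2r\Big\}.$$

In particular, the order $\log K/N$ in Theorem 3.2 cannot be improved. The term $\chi^2r$ shows that accurate samplers are necessary. If $\chi$ stays bounded away from zero, then in the worst case no amount of labeled data improves on the trivial level $r$ by more than a constant factor. This is a quantitative counterpart, for filtering, of the hardness theorem of Shah and Peters (2020).

## 5. One model is as powerful as $p$ tests

Let $Y\in\{0,1\}$, let $P_X$ be known, and let $p\ge2$. Fix $\alpha\in(0,0.05]$ and put $L=\log(p/\alpha)$. Let $\widetilde X^{(j)}$ be the vector $X$ with its $j$-th coordinate redrawn from its conditional law given $X^{-j}$. The law $P^{(j)}$ of $(\widetilde X^{(j)},Y)$ satisfies the $j$-th conditional independence hypothesis.

Given a model $\hat f$ and $N$ holdout observations, the summands of the usual CFI are
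$$D_{ij}=\big(Y_i-\hat f(\widetilde X_i^{(j)})\big)^2-\big(Y_i-\hat f(X_i)\big)^2.$$
We select features by their self-normalized CFI:
$$\hat S=\Big\{j:\ \sum_iD_{ij}>\Big(2L\sum_iD_{ij}^2\Big)^{1/2}\Big\}.\tag{4}$$

The competitors are arbitrary tests $T_1,\dots,T_p$ with values in $[0,1]$, each using a full sample of size $n$. We say that $T_j$ *detects* feature $j$ at $P$ if
$$\mathbb E_{P^{(j)}}T_j\le\alpha/p\qquad\text{and}\qquad\mathbb E_PT_j\ge1/2.$$
The first condition holds for every test that is valid at the Bonferroni level, for example a conditional randomization test with any statistic and any amount of refitting.

**Theorem 5.1 (Completeness of single-model importance).** Fix tests $T_1,\dots,T_p$, a model $f_0$ and $\kappa,\beta\in(0,1/2]$. Let
$$N\ge C\kappa^{-2}\,n\log(2/\beta).$$
There is a randomized learner that maps $N$ observations to one model $\hat f$ such that, for every $P$ with marginal $P_X$:

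1. the set (4) contains a null feature with probability at most $\alpha$;
2. if $\kappa\le m\le1-\kappa$, each feature detected by its test belongs to $\hat S$ with probability at least $1-\beta$;
3. with probability at least $1-\beta$, both $\|\hat f-m\|^2-\|f_0-m\|^2$ and all null indices $\psi_j(\hat f)$ are at most $C\log(p/\beta)/N$.

The required ratio $N/n$ does not depend on $p$, on $\alpha$, on the correlations or on the complexity of $m$. Restricting to one model, to one split and to the quadratic loss therefore costs only a constant factor. If $s$ features are detected, taking $\beta=0.01/s$ finds all of them with probability $0.99$.

Recording the outcomes of the tests in a model would not achieve this, since (4) demands new evidence from held-out data. The proof first turns each test into a weak predictor of the effect of its feature, and then merges these predictors by the construction of Section 3.

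## 6. Cross-entropy and incompatible conditionals

Let $Z=(Z^1,\dots,Z^d)$ have density $q^*$ with respect to a product $\nu=\bigotimes_j\nu_j$ of $\sigma$-finite measures. For a joint density $q$ and a conditional density $c_j$, put
$$\mathrm{KL}_0(q)=\mathbb E\log\frac{q^*(Z)}{q(Z)},\qquad\mathrm{KL}_j(c_j)=\mathbb E\log\frac{q^*(Z^j\mid Z^{-j})}{c_j(Z^j\mid Z^{-j})}.$$
We write $\mathrm{KL}_j(q)$ for the error of the $j$-th full conditional of $q$.

**Theorem 6.1 (One joint model for all conditionals).** Let $q_0>0$ be a joint density and let $c_1,\dots,c_d$ be arbitrary conditional densities, all with finite errors. From $N$ observations one can construct a joint density $\hat q$ such that, for every $j$,
$$\mathbb E\,\mathrm{KL}_j(\hat q)\le\mathrm{KL}_j(c_j)+\frac{\log(d+1)}N,\qquad\mathbb E\,\mathrm{KL}_0(\hat q)\le\mathrm{KL}_0(q_0)+\frac{\log(d+1)}N.$$

With $Z=X$, this replaces separately fitted samplers, which form a dependency network (Heckerman et al., 2000), by the conditionals of one law.

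With $Z=(X,Y)$, the ratio $c_j(X^j\mid X^{-j},Y)/q^*(X^j\mid X^{-j})$ is a model-X e-variable (see Grünwald, Henzi and Lardy, 2024). Its expected logarithm is $\mathrm I(Y;X^j\mid X^{-j})-\mathrm{KL}_j(c_j)$, where the first term is the cross-entropy total Sobol' index. One joint model therefore accumulates evidence for every feature as fast as $p$ specialized models, up to $\log(p+2)/N$ per observation, for any type of response.

## 7. Discussion

Conditional filtering can be imposed on any predictor after training, at the optimal rate. A single model can also meet the requirements of all features and all quadratic indices together. With known covariate law, there is thus almost no statistical conflict between accuracy, absence of spurious importance and power.

Some limits should be kept in mind. We do not show that standard learners filter without modification. Proposition 4.2 does not cover perturbations that leave the support of the data. The learner in Theorem 5.1 averages the competing tests over many simulated samples and has large constants, so that theorem concerns information and not computing time. Finding fast versions of the construction, and evaluating them empirically, are natural next steps.

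## Appendix A. Proof of the simultaneous oracle inequality

**Lemma A.1 (Weights).** Suppose that the model $f_t$ and the functions $u_{k,t}$ depend only on the first $t-1$ observations, that $|u_{k,t}|\le2$, and that
$$\sum_kw_{k,t}u_{k,t}\,(f_t-m)\le0\qquad P_X\text{-a.e.}\tag{5}$$
Put $\Delta_{k,t}=2\langle u_{k,t},f_t-m\rangle-\|u_{k,t}\|^2$. Under the update (2), with probability at least $1-\delta$,
$$\frac1N\sum_t\Delta_{k,t}\le\varepsilon_K\qquad\text{for all }k.$$

*Proof.* Fix $k,t$, and condition on the past and on $X_t$. Write $\Lambda=\Omega_{k,t+1}/\Omega_{k,t}$ and $u=u_{k,t}(X_t)$, and set
$$a=\eta u\,(f_t-m)(X_t),\qquad b=\eta^2vu^2/2.$$
Then $|a|\le1/4$, $b\le1/32$ and $a^2\le2b$. We have $e^{\pm\operatorname{asinh}z}=\sqrt{1+z^2}\pm z\le1\pm z+z^2/2$, and the conditional second moment of $f_t(X_t)-Y_t$ is at most $v$. Therefore
$$\begin{aligned}\mathbb E\Lambda&\le(1+a+b)e^{-2b}\le(1+a)(1+2b)e^{-2b}\le1+a,\\ \mathbb E\Lambda^{-1}&\le(1-a+b)e^{2b}\le e^{3b-a}\le1-a+8b.\end{aligned}\tag{6}$$
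The last step uses $e^z\le1+z+z^2$ for $z\le1$ and $(3b-a)^2\le18b^2+2a^2\le5b$.

By (5) and the first line of (6), $\sum_k\Omega_{k,t}$ is a supermartingale. Hence $\max_k\Omega_{k,N+1}\le2K/\delta$ with probability at least $1-\delta/2$.

Since $8b=\eta u^2/2$, integrating the second line over $X_t$ gives $\mathbb E[\Lambda^{-1}\mid\text{past}]\le\exp(-\eta\Delta_{k,t}/2)$. Thus $\Omega_{k,N+1}^{-1}\exp(\frac\eta2\sum_t\Delta_{k,t})$ has mean at most one. With probability at least $1-\delta/2$, it is at most $2K/\delta$ for all $k$.

On both events, $\frac\eta2\sum_t\Delta_{k,t}\le2\log(2K/\delta)$. ∎

*Proof of Theorem 3.2.* Let $w>0$ be the weight of a task with operator $I$. Then $wI\preceq\sum_kw_{k,t}A_k\preceq I$. Since clipping is 1-Lipschitz, the right side of (1) is a contraction of $L^2(P_X)$ with factor $1-w$. So $f_t$ exists and is unique. As a limit of iterates, it can be chosen jointly measurable in the weights and in $x$.

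Definition 3.1 gives $|u_{k,t}|\le2$. With $\bar u=\sum_kw_{k,t}u_{k,t}$, equation (1) says that $f_t(x)$ is the projection of $f_t(x)-\bar u(x)$ onto $[0,1]$. Hence $\bar u(x)(f_t(x)-y)\le0$ for all $y\in[0,1]$. Taking $y=m(x)$ gives (5). We work on the event of Lemma A.1.

Consider a task $(A,g)$ and put $u=A(f_t-g)$. Since $A^2\preceq A$,
$$\psi_A(f_t-m)-\psi_A(g-m)=2\langle u,f_t-m\rangle-\psi_A(f_t-g)\le2\langle u,f_t-m\rangle-\|u\|^2.$$
Averaging over $t$ and using the convexity of $\psi_A$ gives
$$\psi_A(\hat f-m)\le\psi_A(g-m)+\varepsilon_K.\tag{7}$$
This argument applies to any list of tasks, and it proves part 1. If $\psi_A(m)=0$, then $Am=0$, and (7) with $g=0$ proves part 2.

For part 3, let $s^2=N^{-1}\sum_t\psi_A(f_t)$, so that $\psi_A(\hat f)\le s^2\le1$. Write $\varepsilon=\varepsilon_K$. We may assume $s>\sqrt\varepsilon$. For the task $(\lambda A,0)$, the lemma and the Cauchy–Schwarz inequality give
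$$2s^2\le2s\,\psi_A(m)^{1/2}+\lambda s^2+\varepsilon/\lambda.$$
Choose $\lambda=2^{-l}$ in $(\sqrt\varepsilon/(2s),\sqrt\varepsilon/s]$. This task is in the list, because $1>\lambda>\sqrt\varepsilon/2\ge1/N$. The last two terms then sum to at most $\frac52s\sqrt\varepsilon$. Dividing by $2s$ concludes. ∎

## Appendix B. Conditional filtering proofs

### B.1 Upper bounds

*Proof of Theorem 4.1.* The series (3) converges uniformly, takes values in $[0,1]$, and satisfies $f_t=w_{0,t}f_0+\sum_jw_{j,t}\hat E_jf_t$. Hence $\sum_kw_{k,t}u_{k,t}=0$, and Lemma A.1 applies. Write $\varepsilon=\varepsilon_{p+1}$ and $h_t=f_t-m$. Since $\Delta_{0,t}=\|h_t\|^2-r$, we get
$$N^{-1}\sum_t\|h_t\|^2\le r+\varepsilon,$$
which gives the first claim by convexity.

Let $j$ be null with $\chi_j\le1/2$. Put $a_t=\Pi_jf_t=\Pi_jh_t$ and $b_t=E_jf_t-\hat E_jf_t$. Then $u_{j,t}=a_t+b_t$. The function $b_t$ depends only on $x^{-j}$, so it is orthogonal to $a_t$. By Cauchy–Schwarz, $b_t^2\le\chi_j^2\operatorname{Var}(f_t\mid X^{-j})$, and so $\|b_t\|\le\chi_j\|a_t\|$. Therefore
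$$\Delta_{j,t}=\|a_t\|^2+2\langle b_t,h_t\rangle-\|b_t\|^2\ge\tfrac34\|a_t\|^2-2\chi_j\|a_t\|\|h_t\|\ge\tfrac12\|a_t\|^2-4\chi_j^2\|h_t\|^2.$$
Averaging gives $\psi_j(\hat f)\le2\varepsilon+8\chi_j^2(r+\varepsilon)\le4\varepsilon+8\chi_j^2r$.

For the Monte Carlo version, use the weights $(Nw_{k,t}+1_{\{k=0\}})/(N+1)$ in (3). The chains then have expected length at most $N$, and $|\sum_kw_{k,t}u_{k,t}|=|u_{0,t}|/N\le1/N$. In (2), replace $u_{k,t}(X_t)$ by an average of $N$ independent simulated differences, and replace $f_t(X_t)$ by one further independent simulation.

Conditionally on $X_t$ and the simulations, (6) holds with the simulated values. Simulation leaves the mean of $a$ unchanged and increases that of $u^2$ by at most $1/N$. Thus $\mathbb E\sum_k\Omega_{k,N+1}\le Ke^\eta$, and the proof of Lemma A.1 yields
$$\frac\eta2\sum_t\Big(\Delta_{k,t}-\frac1N\Big)\le2\log(2K/\delta)+\eta.$$
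This adds $3/N$ to $\varepsilon$. Each of the $N$ rounds uses $O(pN)$ chains. ∎

*Proof of Proposition 4.2.* Almost surely, $f(\check X)-f(X)=\Pi_jf(\check X)-\Pi_jf(X)$. The left side of the claim is therefore at most $\langle1+\rho,|\Pi_jf|\rangle$. Cauchy–Schwarz gives the first bound. Splitting according to whether $\rho>s$, and using $|\Pi_jf|\le1$, gives the second. ∎

### B.2 Minimax rate

*Proof of Theorem 4.3.* Returning $f_0$ achieves level $r$, since $\psi_j(f_0)=\psi_j(f_0-m)\le r$ for null $j$. Together with Theorem 4.1, this gives the upper bound. For the lower bound, it suffices to show that every achievable level satisfies both $\varepsilon\ge c\min\{r,\log p/N\}$ and $\varepsilon\ge c\chi^2r$. In both constructions, any unused features are independent fair coins.

**The multiplicity term.** Let $q=\lfloor p/2\rfloor\ge17$. Take independent features $x_1,\dots,x_q\sim\mathrm{Bern}(1/2)$ and $z_1,\dots,z_q\sim\mathrm{Bern}(1/8)$, with exact samplers. Put $b^2=\min\{1/16,\ 8r,\ \log q/(8N)\}$ and
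$$f_0=\tfrac12+b(-1)^{x\cdot z},\qquad m_J=\tfrac12+b(-1)^{x\cdot z}1_{\{z_J=0\}},\qquad J\in[q].$$
Under $m_J$, the feature $x_J$ is null and $\|f_0-m_J\|^2=b^2/8\le r$.

Suppose that $\varepsilon\le b^2/400$. Let $\mathcal L$ be the set of $l\in[q]$ such that $x_l$ has index at most $\varepsilon$ in $\hat f$. When the procedure succeeds, $J\in\mathcal L$. Suppose that $\mathcal L$ also contains two other indices $k,l$, and let $\Pi$ be the projection that defines the total index of the group $\{x_k,x_l\}$. Independence gives $\|\Pi\hat f\|^2\le2\varepsilon$, whereas $\|\Pi m_J\|^2=\frac78\cdot\frac{15}{64}b^2$. Hence
$$0.45b<\|\Pi m_J\|\le\sqrt{2\varepsilon}+\sqrt{b^2/8+\varepsilon}<0.43b,$$
a contradiction. So success implies $|\mathcal L|\le2$, and a uniform guess from $\mathcal L$ equals $J$ with probability at least $3/8$.

On the other hand, the Kullback–Leibler divergence of one observation under $m_J$ from one under $f_0$ is at most $(b^2/8)/(1/4-b^2)\le b^2$. For uniform $J$, Fano's inequality bounds the probability of a correct guess by $(Nb^2+\log2)/\log q<3/8$. Thus $\varepsilon>b^2/400$.

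**The sampler term.** We use a random-sign mixture in the style of Robins et al. (2009). Let $\tau=\chi/2$ and $b=\sqrt r$. Take $X^1\in\{\pm1\}$, and let $X^2$ be uniform on $[d]$ with $d>2N^2$. All samplers are uniform, and $f_0=\frac12+\tau bx^1$.

Under $P_*$, the features are independent and uniform, and $m=f_0$. For $\omega\in\{\pm1\}^d$, let $P_\omega$ make $X^1$ and $Y$ independent given $X^2=z$, with means $\tau\omega_z$ and $\frac12+b\omega_z$. Under $P_\omega$, feature 1 is null and $\|f_0-m\|^2=(1-\tau^2)r$. A direct computation gives $\chi_1^2,\chi_2^2\le\tau^2/(1-\tau^2)\le\chi^2$.

Given $X^2=z$, averaging the law of $(X^1,Y)$ over $\omega_z$ gives its law under $P_*$. So the uniform mixture of the $P_\omega^{\otimes N}$ agrees with $P_*^{\otimes N}$ on samples with distinct values of $X^2$. Their total variation distance is at most $N^2/d<1/2$.

Let $\mathcal E$ be the event that $\|\hat f-f_0\|^2\le\varepsilon$ in the norm of $P_*$. It has probability at least $3/4$ under $P_*$, and hence more than $1/4$ under some $P_\omega$. It therefore meets the success event of $P_\omega$. For any function, the index of feature 1 under $P_\omega$ is $1-\tau^2$ times its index under $P_*$. On the intersection, we obtain $\sqrt\varepsilon\ge\sqrt{1-\tau^2}\,(\tau b-\sqrt\varepsilon)$. Hence $\varepsilon\ge\tau^2b^2/9=\chi^2r/36$. ∎

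## Appendix C. Proof of completeness

We use the Efron–Stein, Hoeffding and Bernstein inequalities, and the superadditivity of relative entropy with respect to a product measure (Boucheron, Lugosi and Massart, 2013). Note that $e^{-L}\le1/40$ and $L>3$. Define the *gain* of a function for feature $j$ by
$$\Gamma_j(g)=\psi_j(m)-\psi_j(g-m)=2\langle\Pi_jg,m\rangle-\psi_j(g).$$

### C.1 From one test to a weak predictor

**Lemma C.1.** Let $M=\lceil3200n/\kappa\rceil$ and $\gamma=\kappa L/(8\cdot10^5M)$. Given $T_j$, there is a randomized map from $M$ observations to a model $g$ with the following property. If $\kappa\le m\le1-\kappa$ and $T_j$ detects $j$, then $\Gamma_j(g)\ge\gamma$ with probability at least $1/1000$.

The proof smooths the test and differentiates it along a path from $P$ to $P^{(j)}$, as in the Margulis–Russo formula. The stabilizing effect of random masking is related to that of bagging (Soloff, Barber and Willett, 2024).

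*Proof.* We may assume that $T=T_j$ is symmetric in the observations. Let $R=P_X\otimes\mathrm{Bern}(1/2)$, which is known. For a law $Q$, write $Qh=\int h\,dQ$. Both $Q=P$ and $Q=P^{(j)}$ satisfy $2\kappa R\le Q\le2R$.

**Step 1: a test that tolerates dilution.** Put $Q^\circ=(Q+3R)/4$ and $Uh=4h-3Rh$. Then
$$Q^\circ U=Q,\qquad(I-Q^\circ)U=4(I-Q^\circ)(I-Q).$$
Let $V$ be the U-statistic with kernel $U^{\otimes n}T$ on $M$ points. Under $Q^\circ$ its mean is $\mathbb E_QT$.

Let $T^{[k]}$ be the $k$-th Hoeffding projection of $T$ under $Q$. By the identities above, that of $U^{\otimes n}T$ under $Q^\circ$ is $4^k(I-Q^\circ)^{\otimes k}T^{[k]}$. Since $Q^\circ\le Q/(2\kappa)$, its squared norm is at most $(8/\kappa)^k\|T^{[k]}\|_Q^2$. The variance formula for U-statistics gives
$$\operatorname{Var}_{Q^\circ}V\le\sum_{k=1}^n\binom nk^2\binom Mk^{-1}\Big(\frac8\kappa\Big)^k\|T^{[k]}\|_Q^2\le\frac{\operatorname{Var}_QT}{400}.$$
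Here we used $\binom nk/\binom Mk\le(n/M)^k$ and $\operatorname{Var}_QT=\sum_k\binom nk\|T^{[k]}\|_Q^2$.

Let $T^\circ=1_{\{V\ge1/4\}}$. By Chebyshev's inequality, its mean under $P^\circ$ is at least $0.99$. Under $(P^{(j)})^\circ$, its mean is at most $16\,\mathbb EV^2\le16(e^{-2L}+e^{-L}/400)\le e^{-L}$.

**Step 2: a statistic with a large gap and small variance.** Given points $z_1,\dots,z_M$, form $z'_1,\dots,z'_M$ by independently replacing each point, with probability $1/2$, by a draw from $R$. Put
$$G(z)=e^{-L}+\mathbb ET^\circ(z'),\qquad F=\log G,\qquad\mu_u=\tfrac12\big((1-u)P+uP^{(j)}+R\big).$$
We claim that, for i.i.d. samples of size $M$,
$$\mathbb E_{\mu_0}F-\mathbb E_{\mu_1}F\ge L/2,\qquad\operatorname{Var}_{\mu_u}F\le5L\quad(0\le u\le1).\tag{8}$$

Under $\mu_0$ the points $z'_i$ have law $P^\circ$. Thus $G\ge1/2$ with probability at least $0.98$, and $\mathbb E_{\mu_0}F\ge-\log2-0.02L$. Under $\mu_1$, Jensen's inequality gives $\mathbb E_{\mu_1}F\le\log2-L$. Since $L>3$, the first claim follows.

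For the second, let $G_i(\zeta)$ be the value of $G$ when $z'_i$ is forced to equal $\zeta$, and put $t_i=G_i/RG_i$. These functions do not depend on $z_i$. Moreover, $Rt_i=1$ and $G=RG_i\cdot(1+t_i(z_i))/2$. For $t\ge0$,
$$\log^2\frac{1+t}2\le(\sqrt t-1)^2\le t\log t-t+1.$$
The first inequality holds because $s\mapsto\log((1+s^2)/2)$ is 1-Lipschitz. The second is equivalent to $s\log s\ge s-1$ for $s=\sqrt t$. Since $\mu_u\le3R/2$, the Efron–Stein inequality gives
$$\operatorname{Var}_{\mu_u}F\le\sum_i\mathbb E(F-\log RG_i)^2\le\tfrac32\sum_i\mathbb E\,R[t_i\log t_i].$$

Now fix $z$, and tilt the product law of the replacement variables by the density $(e^{-L}+T^\circ)/G$. The relative entropy of the tilted law is at most $L+1$. Under it, point $i$ is replaced with probability $1/(1+t_i(z_i))$, and the replacement then has law $t_iR$. Superadditivity and the chain rule give
$$\sum_i\frac{R[t_i\log t_i]}{1+t_i(z_i)}\le L+1.$$
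By Jensen's inequality, the mean of $1/(1+t_i(z_i))$ over $z_i\sim\mu_u$ is at least $2/5$. Hence $\operatorname{Var}_{\mu_u}F\le\frac{15}4(L+1)\le5L$, which proves (8).

**Step 3: differentiation.** From the training data, form the independent pairs $O_i=(Z_i,\widetilde Z_i)$, where $Z_i=(X_i,Y_i)$ and $\widetilde Z_i=(\widetilde X_i^{(j)},Y_i)$. Write $O=(O_1,\dots,O_M)$.

Given $u$, draw independent states $s_i\in\{+,-,0\}$ with probabilities $(1-u)/2$, $u/2$ and $1/2$. According to the state, let $W_i$ be $Z_i$, $\widetilde Z_i$, or a fresh draw from $R$. The $W_i$ are i.i.d. with law $\mu_u$. Define
$$h_{u,i}(\zeta)=\mathbb E[F(W_1,\dots,W_{i-1},\zeta,W_{i+1},\dots,W_M)\mid O],\qquad d_{u,i}=h_{u,i}(Z_i)-h_{u,i}(\widetilde Z_i).$$
For $k\ne i$, let $d^k_{u,i}$ be the same difference with $s_k$ forced to equal $0$. It does not depend on $O_k$. Let $h_i,d_i,d_i^k$ be the integrals of these quantities over $u\in[0,1]$. The function $h_i$ does not depend on $O_i$, and it can be computed without knowing $m$.

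The polynomial $H(u)=\mathbb E[F(W)\mid O]$ has derivative $-\frac12\sum_id_{u,i}$. Hence $\sum_id_i=2(H(0)-H(1))$. By (8), this sum has mean at least $L$ and standard deviation at most $4\sqrt{5L}\le9\sqrt L$.

For $0<u<1$, put
$$a(s)=\frac{2\cdot1_{\{s=+\}}}{1-u}-\frac{2\cdot1_{\{s=-\}}}u,\qquad b(s)=1-2\cdot1_{\{s=0\}}.$$
These functions are centered and orthogonal, with $\mathbb Ea^2=2/(u(1-u))$ and $b^2=1$. Moreover,
$$d_{u,i}=\mathbb E[F(W)a(s_i)\mid O],\qquad d_{u,i}-d_{u,i}^k=\mathbb E[F(W)a(s_i)b(s_k)\mid O].$$
The variables $a(s_i)$ and $a(s_i)b(s_k)$, over ordered pairs $i\ne k$, are centered and mutually orthogonal. Bessel's inequality and (8) give
$$\mathbb E\Big[\sum_id_{u,i}^2+\sum_{i\ne k}(d_{u,i}-d_{u,i}^k)^2\Big]\le\frac{10L}{u(1-u)}.$$
Since $\int_0^1(u(1-u))^{-1/2}du=\pi$, Minkowski's inequality yields
$$\mathbb E\Big[\sum_id_i^2+\sum_{i\ne k}(d_i-d_i^k)^2\Big]\le10\pi^2L\le100L.\tag{9}$$

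**Step 4: the predictor.** Let $\mathbb E_i$ integrate over $O_i$. Put $\xi_i=d_i-\mathbb E_id_i$ and $\theta=\sum_i\mathbb E_id_i$. The projections $\mathbb E_i$ commute. For $i\ne k$, therefore,
$$\mathbb E\xi_i\xi_k=\mathbb E\big[(\xi_i-\mathbb E_k\xi_i)(\xi_k-\mathbb E_i\xi_k)\big],\qquad\mathbb E(\xi_i-\mathbb E_k\xi_i)^2\le\mathbb E(d_i-d_i^k)^2.$$
By (9), $\mathbb E(\sum_i\xi_i)^2\le100L$. So $\theta$ has mean at least $L$ and standard deviation at most $19\sqrt L$. Cantelli's inequality gives
$$\mathbb P(\theta\ge L/2)\ge\frac L{L+1444}>\frac1{500}.$$

Let $\phi_i(x)=h_i(x,1)-h_i(x,0)$ and $\phi=\sum_i\phi_i$. The law $P^{(j)}$ has marginal $P_X$ and regression function $E_jm$. Hence $\theta=\sum_i(P-P^{(j)})h_i=\langle\Pi_j\phi,m\rangle$. Also,
$$\mathbb E_id_i^2\ge2\kappa\big(\psi_j(h_i(\cdot,0))+\psi_j(h_i(\cdot,1))\big)\ge\kappa\,\psi_j(\phi_i).$$
By (9), $\mathbb E\psi_j(\phi)\le100LM/\kappa$. Put $\Theta=10^5LM/\kappa$. By Markov's inequality, with probability at least $1/1000$ we have both $\theta\ge L/2$ and $\psi_j(\phi)\le\Theta$. On this event, $\lambda=L/(2\Theta)$ gives $\Gamma_j(\lambda\phi)\ge L^2/(4\Theta)=2\gamma$.

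Finally, let $g'=\operatorname{clip}_{[-1,1]}(\lambda\Pi_j\phi)$. Since $|\Pi_jm|\le1$,
$$\psi_j(g'-m)\le\|g'-\Pi_jm\|^2\le\psi_j(\lambda\phi-m),$$
and so $\Gamma_j(g')\ge2\gamma$. The gain is concave and vanishes on constants. Thus the model $g=(1+g')/2$ has gain at least $\gamma$. ∎

### C.2 Merging the predictors

*Proof of Theorem 5.1.* Let $B=\lceil1000\log(3/\beta)\rceil$. For $C$ large enough, $BM\le N/2$. Apply Lemma C.1 to $B$ disjoint batches, using the same batches for all features. This gives models $g_{j,1},\dots,g_{j,B}$.

On the remaining training observations, run the construction of Section 3.2 with $\sigma^2=1/4$ and the tasks
$$(I,f_0),\qquad(\Pi_j,0),\qquad(\Pi_j,g_{j,b}),\qquad j\in[p],\ b\in[B].$$
With probability at least $1-\beta/3$, inequality (7) holds for all of them with a remainder $\varepsilon\le C'\log(p/\beta)/N$, where $C'$ is universal. This proves part 3.

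If $j$ is null, then $(X,\widetilde X^{(j)},Y)$ and $(\widetilde X^{(j)},X,Y)$ have the same law. Given $\hat f$, the $D_{ij}$ are therefore independent over $i$ and symmetric. Conditionally on their absolute values, Hoeffding's inequality bounds the probability of selection by $e^{-L}$. A union bound proves part 1.

Now let $j$ be detected, with $\kappa\le m\le1-\kappa$. With probability at least $1-\beta/3$, some $g_{j,b}$ has gain at least $\gamma\ge c\kappa^2L/n$. Since $\log(p/\beta)\le2L\log(2/\beta)$, we have $\varepsilon\le\gamma/2$ for $C$ large enough. By (7), $\Gamma_j(\hat f)\ge\gamma/2$ with probability at least $1-2\beta/3$.

Condition on such an $\hat f$. Then $|D_{ij}|\le1$ and
$$\mathbb ED_{ij}=2\langle\Pi_j\hat f,m\rangle=\Gamma_j(\hat f)+\psi_j(\hat f),\qquad\mathbb ED_{ij}^2\le4\,\mathbb E\big(\hat f(X)-\hat f(\widetilde X^{(j)})\big)^2=8\psi_j(\hat f).$$
The variables $\zeta_i=D_{ij}-D_{ij}^2/16$ lie in an interval of length 2. Their mean $\mu$ is at least $\gamma/2+\psi_j(\hat f)/2$, and $\mathbb E\zeta_i^2\le10\psi_j(\hat f)\le20\mu$. Bernstein's inequality gives
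$$\mathbb P\Big(\sum_i\zeta_i\le N\mu/2\Big)\le e^{-N\mu/170}.$$
For $C$ large enough, this is at most $\beta/3$, and $N\mu/2\ge8L$. Outside this event,
$$\sum_iD_{ij}>\frac1{16}\sum_iD_{ij}^2+8L\ge\Big(2L\sum_iD_{ij}^2\Big)^{1/2},$$
so $j\in\hat S$. This proves part 2. ∎

## Appendix D. Proof for the cross-entropy

*Proof of Theorem 6.1.* Define $\mathcal K_jq(z)=c_j(z^j\mid z^{-j})\int q(z)\,d\nu_j(z^j)$. This operator maps densities to densities. Start with uniform weights $w_{0,1},\dots,w_{d,1}$, and put
$$q_t=w_{0,t}\sum_{s\ge0}\Big(\sum_{j=1}^dw_{j,t}\mathcal K_j\Big)^sq_0.$$
This is a positive probability density, and $q_t=w_{0,t}q_0+\sum_jw_{j,t}\mathcal K_jq_t$. Set
$$r_{0,t}=\frac{q_0}{q_t},\qquad r_{j,t}(z)=\frac{\mathcal K_jq_t(z)}{q_t(z)}=\frac{c_j(z^j\mid z^{-j})}{q_t(z^j\mid z^{-j})}.$$
Then $\sum_kw_{k,t}r_{k,t}=1$ almost everywhere. The update $w_{k,t+1}=w_{k,t}r_{k,t}(Z_t)$ therefore yields a probability vector with $w_{0,t+1}>0$. Almost surely, for every $k$,
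$$\sum_t\log r_{k,t}(Z_t)=\log\big((d+1)w_{k,N+1}\big)\le\log(d+1).$$

Each summand has an integrable negative part, because the input errors are finite. Taking expectations gives
$$\frac1N\sum_t\mathbb E\,\mathrm{KL}_j(q_t)\le\mathrm{KL}_j(c_j)+\frac{\log(d+1)}N,$$
and likewise for $\mathrm{KL}_0$. Let $\hat q\propto\prod_tq_t^{1/N}$. By Hölder's inequality, $\hat q\ge\prod_tq_t^{1/N}$ and $\hat q(z^j\mid z^{-j})\ge\prod_tq_t(z^j\mid z^{-j})^{1/N}$. Each error of $\hat q$ is thus at most the average of the corresponding errors of the $q_t$. ∎
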